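# A Short Proof of Completeness for Digital Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghica, Kaye and Sprunger model sequential digital circuits as morphisms of a free traced category, and their main theorem is that three semantics for these circuits are sound and complete. We give a short, self-contained proof. For the denotational semantics, a single formula turns a stream function into a circuit. For the operational semantics, Moore's partition argument gives the length of test required; we show that the published length is too short and that ours can be attained. For the algebraic semantics, we use a power switch to prove that circuits without outputs can be erased, after which two equivalent circuits can be compared side by side. The argument needs only a subset of the original equations.

## 1 Introduction

In 1956 Moore asked how much can be learnt about a machine sealed in a box, by feeding it inputs and watching its outputs [Moo56]. A circuit designer can open the box, and so has a further question: if no experiment separates two circuits, can one be rewritten into the other?

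Ghica, Kaye and Sprunger [GKS26] study both questions for synchronous circuits over a finite lattice $V$ of values, with no restriction on feedback. Their main theorem is that, for a functionally complete set of gates,

$$\mathbf{Stream}\;\cong\;\mathbf{SCirc}/{\approx}\;\cong\;\mathbf{SCirc}/{\sim}\;\cong\;\mathbf{SCirc}/\mathcal E .$$

Here $\mathbf{SCirc}$ is the category of circuits, and $\mathbf{Stream}$ consists of the causal, monotone, finitely specified stream functions. The relation $\approx$ is equality of denotations, $\sim$ is agreement on a finite set of tests, and $\mathcal E$ is an equational theory. Our goal is a simpler proof of all three isomorphisms.

The first is proved in [GKS26] by showing that $\mathbf{Stream}$ is closed under least fixed points, building a traced category of monotone Mealy machines, and encoding their ordered state spaces. We instead interpret circuits among *all* monotone stream functions and identify the image by an explicit formula (Theorem 3.9). Closure under feedback is then a consequence.

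The second follows from one reduction sequence and Moore's classical argument (Theorem 4.3).

The third is approached in [GKS26] by translating the states of one circuit into those of the other and pushing the translation through the registers. We never translate a state. We run both circuits together and change which one supplies the output (Theorem 5.5). The new ingredient is a derivation showing that the unobserved circuit can be erased (Lemma 5.3). This route also avoids a gap in the original argument (Remark 5.6).

Two details of the published statement are false as printed, and we prove it with the following corrections.

1. The body of [GKS26] also requires functions in $\mathbf{Stream}$ to preserve $\bot$, which the denotations of values do not. We omit this requirement, as do the introduction of that paper and its treatment of multi-bit wires. In particular, we still realise every $\bot$-preserving function in $\mathbf{Stream}$.
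2. For circuits with $c$ delays, [GKS26] uses tests of length $|V|^c+1$. We use $2|V|^c$. Example 4.4 refutes the former length and attains the latter.

The algebraic completeness theorem needs no correction. The only external result we use is the Knaster–Tarski theorem [Tar55]: a monotone self-map $\phi$ of a complete lattice has a least fixed point, and this lies below every $\rho$ with $\phi(\rho)\le\rho$.

## 2 Syntax

We recall the syntax of [GKS26], writing terms in place of string diagrams. A PROP is a strict symmetric monoidal category whose objects are the natural numbers under addition. Composition $C;D$ runs from left to right, and the trace $\mathrm{Tr}^x$ feeds the first $x$ outputs back to the first $x$ inputs, subject to the usual axioms [JSV96].

**Definition 2.1 (Circuits).** Fix a finite set $V$ with a distinguished element $\bot$, and a set of *primitives*, each with an arity and a coarity. Then $\mathbf{SCirc}$ is the free traced PROP on the following generators.

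- The *combinational* generators are the primitives, $\bot\colon0\to1$, the fork $\Delta\colon1\to2$, the join $\nabla\colon2\to1$ and $\mathsf{stub}\colon1\to0$.
- The *sequential* generators are the values $v\colon0\to1$ for $v\ne\bot$, and the delay $\delta\colon1\to1$.

A circuit is *combinational* if it is built from combinational generators without the trace.

We use the same symbols for the versions of $\Delta$, $\nabla$, $\mathsf{stub}$ and $\delta$ on several wires. A word $s\in V^x$ also stands for the tensor $0\to x$ of its letters.

**Notation 2.2 (Registers and loops).** For $s\in V^x$ and any circuit $K\colon x+m\to x+n$, put

$$R_s=(s\otimes\delta);\nabla\colon x\to x,\qquad \langle s\mid K\rangle=\mathrm{Tr}^x\big((R_s\otimes\mathrm{id}_m);K\big)\colon m\to n .$$

We call $R_s$ a *register* and $K$ the *core* of the loop. A loop with a combinational core is in *Mealy form*.

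When $x=0$ the loop is just $K$. The trace axioms give

$$A;\langle s\mid K\rangle;B=\langle s\mid(\mathrm{id}\otimes A);K;(\mathrm{id}\otimes B)\rangle,\qquad
\langle s\mid K\rangle\otimes\langle t\mid L\rangle=\langle s,t\mid K\boxtimes L\rangle, \tag{1}$$

where $K\boxtimes L$ is $K\otimes L$ with the state wires permuted to the front.

**Definition 2.3.** For $v\in V^x$, the *constant* $\mathsf c_v\colon0\to x$ is $\langle v\mid\Delta\rangle$. A circuit is *essentially combinational* if it has the form $(\mathsf c_v\otimes\mathrm{id});K$ with $K$ combinational and $v$ possibly empty.

Since $\mathsf c_v\otimes\mathsf c_w=\mathsf c_{(v,w)}$ by (1), these circuits are closed under composition and tensor.

## 3 Denotational semantics

### 3.1 Interpreting circuits

**Definition 3.1 (Interpretation).** An *interpretation* makes $V$ a lattice with least element $\bot$, and assigns to each primitive a $\bot$-preserving monotone function of the appropriate type. We write $\top$ for the greatest element, $\sqcup$ for the join, and $\mathbf{Func}$ for the class of $\bot$-preserving monotone functions $V^m\to V^n$.

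Fix an interpretation. Tuples, streams and words of equal length are ordered pointwise, and $a::\sigma$ is the stream with head $a$ and tail $\sigma$. A function $f$ into a product has components $f_0$ and $f_1$.

Let $\mathbf{Mon}$ be the PROP of all monotone functions $(V^m)^\omega\to(V^n)^\omega$. For $F\colon x+m\to x+n$ put $\mathrm{Tr}^xF(\sigma)=F_1(\mu,\sigma)$, where $\mu$ is the least fixed point of $F_0(-,\sigma)$. The next lemma is standard (compare [Has97]).

**Lemma 3.2.** *This operation is a trace on $\mathbf{Mon}$.*

*Proof.* We have

$$\mathrm{Tr}^xF(\sigma)\le\tau\iff\exists\rho.\ F(\rho,\sigma)\le(\rho,\tau).$$

From left to right take $\rho=\mu$. From right to left, Knaster–Tarski gives $\mu\le\rho$, so $F_1(\mu,\sigma)\le\tau$. The right side remains true when $\sigma$ decreases, so $\mathrm{Tr}^xF$ is monotone.

To check an axiom, it suffices to compare the conditions under which its two sides send $\sigma$ below $\tau$.

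- For tightening by $G$ and $H$, both conditions say that $G(\sigma)\le\sigma'$, $F(\rho,\sigma')\le(\rho,\tau')$ and $H(\tau')\le\tau$ for some $\sigma',\rho,\tau'$.
- For sliding $G$, both say that $G(\rho')\le\rho$ and $F(\rho,\sigma)\le(\rho',\tau)$ for some $\rho,\rho'$.
- Vanishing merges two quantifiers or drops a trivial one. Superposing moves a quantifier past a conjunct that does not mention its variable.
- Yanking says that $\sigma\le\rho\le\tau$ for some $\rho$ exactly when $\sigma\le\tau$. ∎

**Definition 3.3 (Denotation).** Let $[\![-]\!]\colon\mathbf{SCirc}\to\mathbf{Mon}$ be the traced PROP morphism with the following action on generators. At every tick, a primitive applies its interpretation, $\bot$ emits $\bot$, $\Delta$ copies, $\nabla$ applies $\sqcup$ and $\mathsf{stub}$ discards. Moreover $[\![v]\!]=v::\bot^\omega$ and $[\![\delta]\!](\sigma)=\bot::\sigma$.

We write $C\approx D$ if $[\![C]\!]=[\![D]\!]$. An equation or reduction is *sound* if its two sides are so related.

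These are the denotations of [GKS26], since the generators and the trace are interpreted in the same way.

Say that a circuit *computes* $f\colon V^m\to V^n$ if its denotation applies $f$ at every tick. Every combinational circuit computes a function in $\mathbf{Func}$. We have $[\![R_s]\!](\sigma)=s::\sigma$, so if $K$ computes $f$, the fixed-point equation for $\langle s\mid K\rangle$ on input $\sigma$ is the recurrence

$$q_0=s,\qquad(q_{i+1},\tau_i)=f(q_i,\sigma_i). \tag{2}$$

This has exactly one solution, and $\tau$ is the output. In particular, $\mathsf c_v$ computes the constant $v$.

### 3.2 Mealy form

One normal form, due to [GKS26], serves all three semantics.

**Definition 3.4 (Mealy equations).** The set $\mathcal M$ consists of

$$(\bot\otimes\mathrm{id});\nabla=\mathrm{id},\qquad(\mathrm{id}\otimes\bot);\nabla=\mathrm{id},\qquad\bot;\delta=\bot,$$

and the *instant feedback* equation (IF), $\mathrm{Tr}^yK=K^\dagger$, for combinational $K$. If $K$ computes $f$, its *unrolling* $K^\dagger$ is the combinational circuit that chains copies of $K$ to compute $a\mapsto f_1(z_\ell,a)$. Here $z_0=\bot^y$, $z_{j+1}=f_0(z_j,a)$, and $\ell$ is the length of the longest chain in $V^y$.

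The first three equations are plainly sound. For (IF), the $z_j$ increase and lie below every fixed point of $f_0(-,a)$, so $z_\ell$ is the least one. As $K$ treats each tick separately, this also gives the least fixed point on streams.

**Lemma 3.5.** *Every circuit with $c$ delays is equal under $\mathcal M$ to a Mealy form $\langle s\mid K\rangle$ in which all state outputs of $K$ after the first $c$ are constantly $\bot$.*

*Proof.* Put each delay on a loop of its own by yanking, move all traces outwards by tightening and superposing, and move the values to the left. The circuit becomes

$$\mathrm{Tr}^c\big((\delta\otimes v\otimes\mathrm{id});\mathrm{Tr}^yL\big) \tag{3}$$

for a word $v$ and a combinational circuit $L$. The first three Mealy equations give $\delta=R_\bot$ and $v=\bot;R_v$ on each wire. By yanking, the new $\bot$ generators can be sent round loops into the core. This gives

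$$\langle\bot^c,v\mid\mathrm{Tr}^yL'\rangle, \tag{4}$$

where $L'$ is $L$ with an extra output $\bot$ for each letter of $v$. Now apply (IF). ∎

### 3.3 Completeness of the denotational semantics

**Definition 3.6 ([Rut06, GKS26]).** A stream function $F$ is *causal* if $F(\sigma)_i$ depends only on $\sigma_0,\dots,\sigma_i$. In that case $F[a]$ denotes its first output on first input $a$. For a finite word $w$, the *derivative* $F_w$ sends $\sigma$ to $F(w\sigma)$ with the first $|w|$ entries removed. We call $F$ *finitely specified* if it has finitely many derivatives. Let $\mathbf{Stream}$ consist of the causal, finitely specified morphisms of $\mathbf{Mon}$.

Thus $F_w[a]$ is the output of $F$ on reading $a$ after $w$.

**Lemma 3.7.** *Every denotation lies in $\mathbf{Stream}$.*

*Proof.* By Lemma 3.5 it suffices to consider a Mealy form $\langle s\mid K\rangle$. By (2) its denotation is causal, and each derivative is the denotation of $\langle q\mid K\rangle$ for one of the finitely many states $q$. ∎

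**Definition 3.8 (Functional completeness).** An interpretation is *complete* if each $f\in\mathbf{Func}$ has a chosen essentially combinational circuit $\|f\|$ computing it. We then write $\langle s\mid f\rangle$ for the loop with core $\|f\|$.

**Theorem 3.9.** *For a complete interpretation, the denotations of circuits are exactly the functions in $\mathbf{Stream}$.*

*Proof.* One inclusion is Lemma 3.7. For the other we may assume $\bot\ne\top$, since otherwise there is only one stream function of each type.

Let $F\in\mathbf{Stream}$, and let $Q$ be its finite set of derivatives. Use one state wire for each $G\in Q$, and let $e_G\in V^Q$ be $\top$ on that wire and $\bot$ elsewhere. Define

$$f(u,a)=\bigsqcup\big\{\,(e_{G_b},\,G[b])\ :\ G\in Q,\ u_G=\top,\ b\le a\,\big\}.$$

The set being joined grows with $u$ and $a$, and is empty when $u$ is everywhere $\bot$. Hence $f\in\mathbf{Func}$.

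By (2) and induction on $w$, the state of $\langle e_F\mid f\rangle$ after reading $w$ is $\bigsqcup_{w'\le w}e_{F_{w'}}$. Its output on the next letter $a$ is therefore

$$\bigsqcup_{w'\le w,\ b\le a}F_{w'}[b]=F_w[a],$$

because $F$ is monotone. So $\langle e_F\mid f\rangle$ denotes $F$. ∎

**Corollary 3.10.** *$\mathbf{Stream}$ is a traced sub-PROP of $\mathbf{Mon}$. For a complete interpretation, $\mathbf{SCirc}/{\approx}\cong\mathbf{Stream}$.*

*Proof.* The image of a traced PROP morphism is a traced sub-PROP, isomorphic to the quotient by the kernel. This proves both claims for a complete interpretation. The first claim depends only on $V$, and every $V$ has a complete interpretation: take all of $\mathbf{Func}$ as primitives. ∎

## 4 Operational semantics

In this section the interpretation need not be complete.

### 4.1 Productivity

The strategy of [GKS26] first reduces a circuit to Mealy form, by the step from (3) to (4) followed by (IF). It then processes inputs with the *streaming rule* and the *value rules*:

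$$R_v;K\rightsquigarrow\big((v;K)\otimes(K;\delta)\big);\nabla,\qquad\qquad v;g\rightsquigarrow g(v).$$

Here $K$ is combinational, and $g$ is a primitive, fork, join or stub.

These rules are sound. If $K$ computes $f$, then $v;K$ denotes $f(v)::\bot^\omega$ because $f$ preserves $\bot$. This covers the value rules, and shows that both sides of the streaming rule send $\sigma$ to $f(v)::[\![K]\!](\sigma)$.

**Lemma 4.1 (Productivity).** *Let $K$ be combinational and compute $f$, and let $f(s,a)=(t,b)$. Then*

$$R_a;\langle s\mid K\rangle\ \rightsquigarrow^*\ \langle t\mid K\rangle;R_b .$$

*Proof.* The left side is $\mathrm{Tr}(R_{(s,a)};K)$. Streaming creates the acyclic subcircuit $(s,a);K$. While this contains a primitive, fork, join or stub, an earliest one has only letters of $V$ as inputs, and a value rule removes it. So the value rules terminate at a word, which by soundness is $(t,b)$. The whole circuit is now $\mathrm{Tr}(K;R_{(t,b)})$, and sliding $R_t$ round the loop gives the right side. ∎

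An input word $a_0\cdots a_{k-1}$ is supplied as the *waveform* $R_{a_{k-1}};\cdots;R_{a_0}$. Applying the lemma $k$ times produces an output waveform. By (2), its letters are the first $k$ outputs of the denotation.

### 4.2 Observational equivalence

**Definition 4.2.** Let $C,D\colon m\to n$ have at most $c$ delays each. We write $C\sim D$ if they produce the same output waveform for every input waveform of length $2|V|^c$.

**Theorem 4.3.** *$C\sim D$ if and only if $C\approx D$.*

*Proof.* Output waveforms are determined by denotations, so $C\approx D$ implies $C\sim D$.

For the converse we use the argument of [Moo56]. Put $N=|V|^c$ and take Mealy forms as in Lemma 3.5. In each, at most $N$ states are targets of transitions. Let $P$ be the disjoint union of these two sets, so $|P|\le2N$.

For $p,q\in P$ write $p\equiv_kq$ if they give the same outputs on all words of length $k$. Then $p\equiv_{k+1}q$ exactly when, on each letter, they give the same output and have $\equiv_k$-related successors. So each relation refines and is determined by its predecessor, and the sequence is constant from its first repetition. Each strict refinement adds a class, so the sequence is constant from $k=2N-1$.

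Suppose $C\sim D$. On any first letter the circuits give the same output and enter states related by $\equiv_{2N-1}$. These states agree on all words, so $C\approx D$. ∎

The next example shows that the length $|V|^c+1$ of [GKS26, §4.3], which also appears in [GJL17], does not suffice.

**Example 4.4.** Let $V$ be the chain $0<\dots<N-1$ with $N\ge3$, and take all of $\mathbf{Func}$ as primitives. The circuits $C$ and $D$ each have one input $a$, one delay holding $q$, and one value $\top$ driving a wire $r$. Both output $\top$ if $q=\top$ and $\bot$ otherwise. Both store $r\sqcup t_a(q)$ in the delay, where

$$t_0(q)=\max(q-1,0),\qquad t_1(q)=\begin{cases}q&\text{in }C,\\ \max(q,1)&\text{in }D,\end{cases}\qquad t_a(q)=\min(q+1,N-1)\ \ (a\ge2).$$

Each $t_a$ is monotone, $t_0\le t_1\le t_2$ and $t_0(0)=0$, so both cores are in $\mathbf{Func}$.

After the first letter both delays hold $N-1$. Equal contents separate only on reading $1$ at $(0,0)$, which gives $(0,1)$. Reaching this pair takes at least $N$ further letters. The outputs differ only when the contents are unequal and one of them is $N-1$. This takes at least $N-2$ letters after the latest separation, and one more letter to be observed.

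So $C$ and $D$ agree on all words of length $2N-1$, and hence on those of length $N+1$. They disagree on the word $0^N\,1\,2^{N-1}$ of length $2N$.

A congruence is *adequate* if it is contained in $\approx$, which is itself a congruence. Theorem 4.3 therefore gives the following.

**Corollary 4.5.** *The relation $\sim$ is the largest adequate congruence, and $\mathbf{SCirc}/{\sim}\cong\mathbf{SCirc}/{\approx}$.*

## 5 Algebraic semantics

Fix a complete interpretation. Equations may be applied in any context built from composition, tensor and trace.

### 5.1 The equations

**Definition 5.1 (Normalising equations).** A sound set $\mathcal N$ of equations is *normalising* if it proves $K=\|f\|$ whenever $K$ is essentially combinational and computes $f\in\mathbf{Func}$.

The theory of [GKS26] is parameterised by a sound set that equates every essentially combinational circuit with some $\|f\|$. Any such set satisfies Definition 5.1, as soundness determines $f$. We fix an arbitrary normalising set $\mathcal N$. It equates any two essentially combinational circuits that compute the same function in $\mathbf{Func}$.

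**Definition 5.2 (Restriction and encoding).** Let $f,g\colon V^{x+m}\to V^{x+n}$ be in $\mathbf{Func}$, and let $S\subseteq V^x$ be the set of states reachable from $s$ under $f$. The *restriction equation* is

$$\langle s\mid f\rangle=\langle s\mid g\rangle\qquad\text{if $f$ and $g$ agree on }S\times V^m. \tag{Res}$$

A map $h\colon S\to S$ is a *Mealy homomorphism* if $f(h(q),a)=\big(h(f_0(q,a)),f_1(q,a)\big)$ for all $q\in S$ and $a\in V^m$. Let $\mathsf{enc}\colon S\to V^y$ and $\mathsf{dec}\colon V^y\to S$ be monotone maps whose composite is a Mealy homomorphism. Extend $\mathsf{enc}$ to $V^x$ by $q\mapsto\bigsqcup\{\mathsf{enc}(p):p\in S,\ p\le q\}$. When both maps then lie in $\mathbf{Func}$, the *encoding equation* is

$$\langle s\mid f\rangle=\Big\langle s\ \Big|\ \big((\|\mathsf{enc}\|;\|\mathsf{dec}\|)\otimes\mathrm{id}_m\big);\|f\|\Big\rangle. \tag{Enc}$$

Both are sound by (2). The two sides of (Res) have the same runs. For (Enc), put $h=\mathsf{dec}\circ\mathsf{enc}$. If the left side passes through the states $q_i$, then by induction the right side passes through $h^i(q_i)$ and gives the same outputs.

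The theory $\mathcal E$ of [GKS26] consists of $\mathcal M$, $\mathcal N$, (Res), (Enc) and some local equations. These are the value rules, streaming for primitives, associativity and commutativity of the join, the unit law of the fork, and the laws copying a delay or a join through a fork. The value and streaming rules were shown sound in §4.1, and the rest are immediate from Definition 3.3. So $\mathcal E$ is sound.

We shall not need the local equations. Write $C\doteq D$ if the equality follows from $\mathcal M$, $\mathcal N$, (Res) and (Enc) alone.

### 5.2 Erasing a circuit

If a machine without outputs can reach a dead state, then (Enc) can send all its states there. A given machine may have no dead state, so we supply one by fitting a power switch.

**Lemma 5.3 (Erasure).** *For every $f\colon V^{x+m}\to V^x$ in $\mathbf{Func}$ and every $s\in V^x$, we have $\langle s\mid f\rangle\doteq\mathsf{stub}\colon m\to0$.*

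*Proof.* Add a state wire $u$, recording that the power is on, and an input $b$, the switch. Define $g\in\mathbf{Func}$ by

$$g(q,u,a,b)=\begin{cases}(f(q,a),\top)&\text{if }u=b=\top,\\ \bot^{x+1}&\text{otherwise.}\end{cases}$$

The original circuit is provably this one with the switch held on:

$$\begin{aligned}
\langle s\mid f\rangle&\doteq\langle s\mid f\rangle\otimes(\mathsf c_\top;\mathsf{stub})&&\text{by }\mathcal N\\
&\doteq\langle s,\top\mid(q,u,a)\mapsto(f(q,a),u)\rangle&&\text{by (1) and }\mathcal N\\
&\doteq\langle s,\top\mid(q,u,a)\mapsto g(q,u,a,\top)\rangle&&\text{by (Res), as $u$ stays }\top\\
&\doteq(\mathrm{id}_m\otimes\mathsf c_\top);\langle s,\top\mid g\rangle&&\text{by (1) and }\mathcal N.
\end{aligned}$$

Now consider the subcircuit $\langle s,\top\mid g\rangle$, in which $b$ is a free input. The state $\bot^{x+1}$ is reachable, by taking $b=\bot$, and every input fixes it. As there are no outputs, the constant map to this state is a Mealy homomorphism. So (Enc) applies with $\mathsf{enc}$ and $\mathsf{dec}$ both constantly bottom. The resulting core computes the constant function $\mathbf 0$ with value $\bot^{x+1}$, and $\mathcal N$ gives

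$$\langle s\mid f\rangle\doteq(\mathrm{id}_m\otimes\mathsf c_\top);\langle s,\top\mid\mathbf 0\rangle .$$

The right side does not depend on $f$. We may therefore replace $f$ by $(q,a)\mapsto q$, and conclude by (1) and $\mathcal N$ that

$$\langle s\mid f\rangle\doteq\langle s\mid(q,a)\mapsto q\rangle\doteq(\mathsf c_s;\mathsf{stub})\otimes\mathsf{stub}\doteq\mathsf{stub}.\qquad∎$$

**Remark 5.4.** The surrounding circuit never turns the switch off. This does not matter: the side condition of (Enc) concerns only the subcircuit, and the resulting equation holds in every context.

### 5.3 Completeness of the algebraic semantics

**Theorem 5.5.** *For a complete interpretation and circuits $C,D\colon m\to n$, the following are equivalent:* (i) $C\doteq D$; (ii) $C=D$ *in* $\mathbf{SCirc}/\mathcal E$; (iii) $C\approx D$.

*Proof.* Clearly (i) implies (ii), and (ii) implies (iii) by soundness. Assume (iii). By Lemma 3.5 and $\mathcal N$, we have $C\doteq\langle s\mid f\rangle$ and $D\doteq\langle t\mid g\rangle$ for some $f,g\in\mathbf{Func}$.

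The transition function $g_0$ defines a circuit $\langle t\mid g_0\rangle$ without outputs, which we attach to $C$:

$$\begin{aligned}
C&\doteq\Delta;\big(\langle s\mid f\rangle\otimes\mathsf{stub}\big)&&\text{by }\mathcal N\\
&\doteq\Delta;\big(\langle s\mid f\rangle\otimes\langle t\mid g_0\rangle\big)&&\text{by Lemma 5.3}\\
&\doteq\big\langle s,t\ \big|\ (p,q,a)\mapsto\big(f_0(p,a),g_0(q,a),f_1(p,a)\big)\big\rangle&&\text{by (1) and }\mathcal N.
\end{aligned}$$

Attaching $\langle s\mid f_0\rangle$ on the other side of $D$ gives, in the same way,

$$D\doteq\big\langle s,t\ \big|\ (p,q,a)\mapsto\big(f_0(p,a),g_0(q,a),g_1(q,a)\big)\big\rangle .$$

These two cores have the same transitions. If $(p,q)$ is reached by a word $w$, then

$$f_1(p,a)=[\![C]\!]_w[a]=[\![D]\!]_w[a]=g_1(q,a)$$

for every $a$. So (Res) applies, and $C\doteq D$. ∎

**Remark 5.6.** The proof in [GKS26, §5.4] takes Mealy homomorphisms in both directions between the reachable states of two equivalent circuits. These need not exist. In the four-valued gate-level interpretation of that paper, $\langle\mathsf t\mid\mathrm{id}\rangle$ and $\langle\mathsf t\mid\neg\rangle$ are equivalent, since neither has an output. A homomorphism from the first to the second would give a fixed point of negation in $\{\mathsf t,\mathsf f\}$. Theorem 5.5 shows that the equations are complete nonetheless.

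Corollaries 3.10 and 4.5 and Theorem 5.5 together give the main theorem.

**Corollary 5.7.** *For a complete interpretation, there are isomorphisms of traced PROPs*

$$\mathbf{Stream}\cong\mathbf{SCirc}/{\approx}\cong\mathbf{SCirc}/{\sim}\cong\mathbf{SCirc}/\mathcal E .$$

### 5.4 Generalised circuits

In the generalised circuits of [GKS26], wires have widths and objects are words of widths. The structural and sequential generators, and the equations, are available at every width. There are also *bundlers*, which split and combine wires and have their own value rules.

The proofs above cover this case. Read $V^m$ as the product of the lattices carried by the wires of $m$, and let $c$ be the total width of the delays. Bundlers are further combinational generators, computing the evident isomorphisms in $\mathbf{Func}$. The wires introduced in Theorem 3.9 and Lemma 5.3 have width one. No other step refers to widths.

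## 6 Conclusion

Once circuits are in Mealy form, each completeness result comes from one construction: a wire for each derivative, a partition of the states, and a product of two machines. Compared with [GKS26] and the longer account in [Kay25], we need no category of Mealy machines, final coalgebra, Scott continuity or ordering of states, and no analysis of the derivatives of a fixed point. On the algebraic side we use only constant encoders and never move logic through a register. Consequently the local equations of $\mathcal E$ follow from the others.

Several ingredients are borrowed. The framework, the equations, Mealy form and the reduction strategy are those of [GKS26], which builds on [GJL17]. Our proofs of Lemmas 3.5 and 4.1 follow theirs. The proof of Lemma 3.2 imitates the familiar trace on relations. Derivatives serve as states in [Rut06], and the formula in Theorem 3.9 adapts the standard implementation of a nondeterministic automaton with one wire per state [FU82].

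Comparing two circuits on the reachable states of their product is standard practice in hardware verification. The closest precedent we know for Theorem 5.5, apart from its source, is Zhou's theorem that retiming and resynthesis become complete in the presence of *sweep*, the removal of unobservable registers [Zho09]. There sweep is a primitive move. Lemma 5.3 derives such a move from equations that do not list it, and we know of no earlier source for that derivation.

Related calculi take a simulation rule as an axiom. Carette et al. prove completeness for transducers from such a rule by determinising and minimising [CVD+25]. Bonchi, Di Lavore and Román capture bisimilarity of effectful machines by uniform feedback [BDR24]. The proof given here needs neither a simulation rule nor a minimal machine.
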